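\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{\bf Definition}
\newtheorem{remark}{\sc Remark}

\newcommand{\loc}{{\rm loc}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathsf{g}}

\begin{document}

\title[Form-bounded drifts and the Alekseev-Gr\"obner formula]{Strong solutions of SDEs with form-bounded drift via the Alekseev-Gr\"obner formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the Kinzebulatov-Madou theorem on strong well-posedness of SDEs with form-bounded drift. Existence and uniqueness both follow from one stability estimate, with no Malliavin calculus and no compactness argument.
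\end{abstract}

\maketitle

\section{Introduction and result}

\textbf{1.~}Let $d\geq 3$ and $T>0$. We study the stochastic differential equation (SDE)
\begin{equation}\label{sde}
X_t=x+\int_0^t b(s,X_s)ds+W_t,\quad 0\leq t\leq T,
\end{equation}
with Borel drift $b:\R^{d+1}\to\R^d$, where $W$ is a Brownian motion with respect to a complete filtration $\{\mathcal F_t\}$. A solution is a continuous adapted process for which, a.s., the integral converges absolutely and \eqref{sde} holds. It is strong if it is adapted to the completed filtration of $W$.

Strong well-posedness of \eqref{sde} goes back to Veretennikov \cite{V} for bounded drifts and to Krylov-R\"ockner \cite{KR} for the sub-critical Ladyzhenskaya-Prodi-Serrin class. In the critical class, Beck-Flandoli-Gubinelli-Maurelli \cite{BFGM} treated almost every starting point and R\"ockner-Zhao \cite{RZ} every starting point. Krylov reached Morrey drifts by analyzing the Wiener chaos expansion, see \cite{Kr}. Kinzebulatov-Madou \cite{KM2} carried the method of \cite{RZ} over to the following class.

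\begin{definition*}
A field $b\in L^2_{\loc}(\R^{d+1})$ is form-bounded, $b\in\mathbf F_\delta$, if there is $0\leq g_\delta\in L^1_{\loc}(\R)$ such that, for a.e.\,$t$,
$$
\|b(t,\cdot)\varphi\|_2^2\leq\delta\|\nabla\varphi\|_2^2+g_\delta(t)\|\varphi\|_2^2,\quad\varphi\in W^{1,2}(\R^d).
$$
\end{definition*}

Examples are the critical Ladyzhenskaya-Prodi-Serrin drifts and the Hardy drift $c|x|^{-2}x$.

The proof in \cite{KM2} bounds spatial and Malliavin derivatives of approximating solutions, applies a compactness criterion on the Wiener space, and extends the limit by the Kolmogorov-Chentsov theorem. The Krylov-type bounds and weak uniqueness come from \cite{KM1,K}, and pathwise uniqueness from Cherny's theorem \cite{C}. Boutiah-Kinzebulatov \cite{BK} and Luo-Zhao \cite{LZ} have extended this scheme to variable diffusion coefficients. The simplest version known to us is that of \cite{LZ}, where the derivative bounds are energy estimates for tensor moments. It still passes through Malliavin derivatives, compactness, joint H\"older estimates for the flow, uniqueness in law and Cherny's argument. We show that for \eqref{sde} these five steps can be dropped.

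\medskip

\textbf{2.~}As in \cite{KM2}, we assume:

\medskip

($A$) $b$ vanishes outside a compact set, and $g_\delta=0$.

\medskip

Put $Q:=[0,T]\times\R^d$ and write $\|\cdot\|_{p,Q}$ for the norm of $L^p(Q)$. The following is \cite[Theorem 1]{KM2}, with the smallness of $\delta$ made explicit.

\begin{theorem}\label{thm}
Let $b\in\mathbf F_\delta$ satisfy {\rm($A$)}, with $\delta<(2d+10)^{-2}$. For every $x\in\R^d$, SDE \eqref{sde} has a strong solution $X$ with the following properties.

{\rm 1)} For all $q\in]d,\delta^{-1/2}[$ and $\g\in\mathbf F_{\delta_1}$, $\delta_1<\infty$, there is $c$ such that
\begin{equation}\label{kr1}
\E\int_0^T|\g h|(s,X_s)ds\leq c\,\|\g|h|^{q/2}\|_{2,Q}^{2/q},\quad h\in C_c(Q).
\end{equation}

{\rm 2)} For every $\mu>\frac{d+2}2$ there is $C$ such that
\begin{equation}\label{kr2}
\E\int_0^T|h|(s,X_s)ds\leq C\|h\|_{\mu,Q},\quad h\in C_c(Q).
\end{equation}

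{\rm 3)} Any solution of \eqref{sde} that satisfies \eqref{kr1} with $\g=1$ and with $\g=b$, for some $q\in]d,\delta^{-1/2}[$, coincides with $X$.

{\rm 4)} Suppose also that $|b|\in L^{\frac{d+2}2+\varepsilon}(Q)$ and that $\delta$ is sufficiently small, namely
\begin{equation}\label{eps}
\delta^{-1/2}>\tfrac{d+2}2\big(1+\tfrac{d-2}{2\varepsilon}\big).
\end{equation}
Then any solution of \eqref{sde} that satisfies the bounds {\rm 2)} coincides with $X$. One exponent $\mu$ close enough to $\frac{d+2}2$ suffices.
\end{theorem}

\begin{remark}
The smallness of $\delta$ is not quantified in \cite{KM2}. Assertion 4) is deduced there from \cite[Theorem 3(iv$'$)]{K}, where smallness is imposed after $\varepsilon$ is fixed and $\mu$ is close to $\frac{d+2}2$. It has the same meaning here: in 4) we do not claim a threshold independent of $\varepsilon$. Elsewhere the threshold depends only on $d$.
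\end{remark}

The idea is as follows. If $X_{s,t}$ is the flow of a smooth drift $b$, and $Y$ solves \eqref{sde} with another drift $\tilde b$, then, path by path,
\begin{equation}\label{AG}
Y_t-X_{0,t}(x)=\int_0^t(\nabla X_{s,t})(Y_s)\,(\tilde b-b)(s,Y_s)ds.
\end{equation}
The field $\nabla X_{s,t}$ is independent of $Y_s$, so only its expected size matters. This need not be bounded uniformly in the smoothness of $b$. But it obeys an energy estimate, and that is exactly what the right-hand side of \eqref{kr1} asks for. Hence smooth approximations form a Cauchy sequence, and every solution in the uniqueness class is their limit.

Identity \eqref{AG} is the classical Alekseev-Gr\"obner formula; see \cite{HHJM,DS} for stochastic versions. Proving uniqueness by composing a solution with a flow is an idea of van Kampen, used for singular SDEs by Shaposhnikov \cite{Sh}. Stability estimates for sub-critical drifts are in \cite{GL}. Proposition \ref{p1} below is a gradient estimate of the type introduced by Kovalenko-Sem\"enov \cite{KS}, and its use for Krylov-type bounds and for identifying marginals follows \cite{KM1}. The moment system in Proposition \ref{p2} comes from \cite{BFGM}, and was applied to form-bounded drifts in \cite{KSS,LZ}. Our contribution is to join these through Proposition \ref{p3}. We prove all three propositions, using only the Sobolev inequalities and the classical theory of SDEs with smooth coefficients.

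\section{Proof of Theorem \ref{thm}}

\subsection{Notations}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\R^d)$, and $|\cdot|$ for the Euclidean norm of vectors and tensors. The occupation measure of a process $Y$ is the measure on $Q$ given by
$$
\nu_Y(f):=\E\int_0^Tf(s,Y_s)ds.
$$
For $q>d$ and functions $w$, $f$ on $Q$, put
$$
[w]^2:=\operatorname*{ess\,sup}_{0\leq s\leq T}\|w(s)\|_2^2+\|\nabla w\|_{2,Q}^2,\qquad
N_q(f):=\sup_{[w]\leq1}\big\|f|w|^{1-\frac2q}\big\|_{2,Q}.
$$
We call a finite Borel measure $\nu$ on $Q$ \emph{$q$-admissible}, with constant $C_0$, if
$$
|\nu(f)|\leq C_0N_q(f)\quad\text{for all }f\in C_c^\infty(\R^{d+1}).
$$
We will use twice the following case of H\"older's inequality: for $J\geq0$ and $q<p$,
\begin{equation}\label{interp}
\|\g J^{q/2}\|_{2,Q}^{2/q}\leq\|\g\|_{2,Q}^{\frac2q-\frac2p}\,\|\g J^{p/2}\|_{2,Q}^{2/p}.
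\end{equation}

\subsection{Some estimates}

\begin{lemma}\label{lem}
Let $\nu$ be $q$-admissible, $\g\in\mathbf F_{\delta_1}$ and $\mu_q:=\frac{q(d+2)}{q+d}$. Then, for all Borel $h$,
$$
\nu(|\g h|)\leq C\|\g|h|^{q/2}\|_{2,Q}^{2/q},\qquad\nu(|h|)\leq C\|h\|_{\mu_q,Q},
$$
where $C$ depends only on $C_0$, $d$, $q$, $\delta_1$ and $\int_0^Tg_{\delta_1}$.
\end{lemma}

\begin{proof}
Form-boundedness gives $\|\g w\|_{2,Q}\leq C[w]$, and the Sobolev inequality gives $\|w\|_{2(d+2)/d,Q}\leq C[w]$. Since $\frac1{\mu_q}+(1-\frac2q)\frac d{2(d+2)}=\frac12$, H\"older's inequality yields
$$
N_q(\g h)\leq\|\g|h|^{q/2}\|_{2,Q}^{2/q}\sup_{[w]\leq1}\|\g w\|_{2,Q}^{1-2/q}\leq C\|\g|h|^{q/2}\|_{2,Q}^{2/q},\qquad N_q(h)\leq C\|h\|_{\mu_q,Q}.
$$
By the second bound, $\nu$ has a density in the dual of $L^{\mu_q}(Q)$, and both $\nu$ and $N_q$ are continuous on $L^{\mu_q}(Q)$. So $|\nu(f)|\leq C_0N_q(f)$ on this space. By monotone convergence, $\nu(|f|)\leq C_0N_q(f)$ for every Borel $f$.
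\end{proof}

In the rest of this subsection $b$ satisfies the hypotheses of Theorem \ref{thm} and is also smooth. The constants do not depend on its smoothness. Let
$$
X_{s,t}(y)=y+\int_s^tb(\tau,X_{s,\tau}(y))d\tau+W_t-W_s
$$
be its flow. The derivatives of $X_{s,t}(y)$ in $y$ are bounded by non-random constants, and $X_{s,t}(y)=y+W_t-W_s$ unless the path meets the support of $b$. Hence the functions $u$ and $U$ below are smooth and decay rapidly in $y$, with all derivatives. This justifies the integrations by parts.

\begin{proposition}\label{p1}
Let $d<q<\delta^{-1/2}$, $f\in C_c^\infty(\R^{d+1})$ and $u(s,y):=\E\int_s^Tf(t,X_{s,t}(y))dt$. Then
$$
\big[|\nabla u|^{q/2}\big]^{2/q}+\sup_x|u(0,x)|\leq CN_q(f),\quad C=C(d,q,\delta,T).
$$
In particular, the occupation measure of $X_{0,\cdot}(x)$ is $q$-admissible with constant $C$.
\end{proposition}

\begin{proof}
The function $u$ solves
\begin{equation}\label{pde}
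\partial_su+\tfrac12\Delta u+b\cdot\nabla u+f=0,\quad u(T)=0.
\end{equation}

1.~Put $v:=\nabla u$, $w:=|v|^{q/2}$ and $D:={\rm div}(|v|^{q-2}v)$. Thus $D=|v|^{q-2}\Lambda$, where $\Lambda:=\Delta u+(q-2)\frac v{|v|}\cdot\nabla|v|$ and $\frac v{|v|}:=0$ on $\{v=0\}$. At a fixed time, set
$$
H:=\langle\Delta u,D\rangle,\quad B:=\big\||v|^{\frac q2-1}\nabla|v|\big\|_2=\tfrac2q\|\nabla w\|_2,\quad S:=\big\||v|^{\frac q2-1}\Lambda\big\|_2.
$$
Integrating by parts twice, we get
$$
H=\big\langle|v|^{q-2},|\nabla v|^2+(q-2)|\nabla|v||^2\big\rangle\geq(q-1)B^2.
$$
So $B\leq\beta:=\sqrt{H/(q-1)}$. Next,
$$
S^2=\langle\Lambda,D\rangle\leq H+(q-2)BS\leq(q-1)\beta^2+(q-2)\beta S,
$$
that is, $(S+\beta)(S-(q-1)\beta)\leq0$. Therefore $S\leq\sqrt{(q-1)H}$ and $BS\leq H$.

Now multiply \eqref{pde} by $D$, integrate over $\R^d$, and use $\|bw\|_2\leq\frac q2\sqrt\delta B$:
\begin{align*}
-\tfrac1q\partial_s\|w\|_2^2+\tfrac12H=-\langle b\cdot v+f,D\rangle
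&\leq\big(\|bw\|_2+\|fw^{1-\frac2q}\|_2\big)S\\
&\leq\tfrac{q\sqrt\delta}2H+\sqrt{(q-1)H}\,\|fw^{1-\frac2q}\|_2.
\end{align*}
Since $q\sqrt\delta<1$, Young's inequality and integration in time give
$$
[w]^2\leq C\|fw^{1-\frac2q}\|_{2,Q}^2\leq CN_q(f)^2[w]^{2-\frac4q}.
$$
Hence $[w]^{2/q}\leq CN_q(f)$. In particular, $\sup_s\|v(s)\|_q\leq CN_q(f)$.

2.~Let $\eta\geq0$ be a fixed smooth bump function of integral $1$, translated to have its center at $x$. As $q>d$, Morrey's inequality gives $|u(0,x)-\langle u(0),\eta\rangle|\leq C\|v(0)\|_q$. By \eqref{pde},
$$
\langle u(0),\eta\rangle=\int_0^T\Big(\langle v,b\eta-\tfrac12\nabla\eta\rangle+\langle f,\eta\rangle\Big)ds.
$$
The first term contributes at most $C\sup_s\|v(s)\|_q$, because $\|b\eta\|_2\leq\sqrt\delta\|\nabla\eta\|_2$. The second contributes at most $C\|f\eta^{1-\frac2q}\|_{2,Q}\leq CN_q(f)$.
\end{proof}

Let $r$ be the smallest even integer greater than $\frac d2$. Then $2r\geq d+1$ and $4r+2\leq2d+10$, so $(2r+1)\sqrt\delta<\frac12$.

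\begin{proposition}\label{p2}
Fix $t\leq T$ and a coordinate $i$. Put $J(s,y):=\E|\nabla X^i_{s,t}(y)|$ for $s\leq t$, and $J:=0$ for $s>t$. If $\g\in\mathbf F_{4\delta}$ satisfies {\rm($A$)}, then
$$
\|\g J^r\|_{2,Q}\leq C\big(\|\g\|_{2,Q}+\|b\|_{2,Q}\big),\quad C=C(d,\delta).
$$
\end{proposition}

\begin{proof}
Let $\xi:=\nabla X^i_{s,t}(y)\in\R^d$, and consider the symmetric tensors
$$
V(s,y):=\E\,\xi^{\otimes r},\qquad U:=V-e_i^{\otimes r},
$$
where $e_i$ is the $i$-th basis vector. Then $U(t)=0$. Since $r$ is even, $\E|\xi|^r$ is a sum of entries of $V$, so
\begin{equation}\label{JU}
J^r\leq\E|\xi|^r\leq C(1+|U|).
\end{equation}

For $\zeta\in\R^d$, the pair $\big(X_{s,\tau}(y),(\zeta\cdot\nabla)X_{s,\tau}(y)\big)_{\tau\geq s}$ is a diffusion started at $(y,\zeta)$, with generator $\frac12\Delta_y+b\cdot\nabla_y+((\zeta\cdot\nabla)b)\cdot\nabla_\zeta$. Write the backward Kolmogorov equation for $\E(\zeta\cdot\xi)^r=V\cdot\zeta^{\otimes r}$ and compare coefficients in $\zeta$. This gives
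$$
\partial_sU+\tfrac12\Delta U+b\cdot\nabla U+r\,{\rm Sym}\,R=0,\qquad R_{l\gamma}:=\sum_j(\nabla_lb_j)V_{j\gamma},
$$
where $\gamma$ runs over $\{1,\dots,d\}^{r-1}$ and ${\rm Sym}$ denotes symmetrization. We multiply by $U$, which is symmetric, and move the derivative off $b$:
$$
-\tfrac12\partial_s\|U\|_2^2+\tfrac12\|\nabla U\|_2^2
=\langle b\cdot\nabla U,U\rangle-r\sum_{j,l,\gamma}\big\langle b_j,U_{l\gamma}\nabla_lU_{j\gamma}+V_{j\gamma}\nabla_lU_{l\gamma}\big\rangle.
$$
Apply the Cauchy-Schwarz inequality. In the last term, use also $|V|\leq1+|U|$ and the bound $\|{\rm div}F\|_2\leq\|\nabla F\|_2$ (Plancherel) for the vector fields $F=(U_{l\gamma})_l$. The right-hand side is then at most
$$
\big((2r+1)\||b||U|\|_2+r\|b\|_2\big)\|\nabla U\|_2\leq(2r+1)\sqrt\delta\|\nabla U\|_2^2+r\|b\|_2\|\nabla U\|_2.
$$
Since $(2r+1)\sqrt\delta<\frac12$, integration in time yields $\int_0^t\|\nabla U\|_2^2ds\leq C\|b\|_{2,Q}^2$. It remains to combine \eqref{JU} with $\||\g||U|\|_2\leq2\sqrt\delta\|\nabla U\|_2$.
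\end{proof}

Put $q_0:=d+\frac12$, so that $d<q_0<2r<\delta^{-1/2}$, and $\theta:=\frac2{q_0}-\frac1r>0$.

\begin{proposition}\label{p3}
Let $\tilde b\in\mathbf F_\delta$ satisfy {\rm($A$)}; it need not be smooth. Let $Y$ solve \eqref{sde} with drift $\tilde b$, and let $\nu_Y$ be $q_0$-admissible with constant $C_0$. Then
$$
\sup_{t\leq T}\E|Y_t-X_{0,t}(x)|\leq C\big(\|b\|_{2,Q}+\|\tilde b\|_{2,Q}\big)^{1/r}\|\tilde b-b\|_{2,Q}^\theta,\quad C=C(d,\delta,C_0).
$$
\end{proposition}

\begin{proof}
Fix $t$ and a Brownian path. Let $\phi_{s,t}$ be the flow of the ordinary differential equation $\dot z=b(s,z+W_s)$, so that $X_{s,t}(y)=\phi_{s,t}(y-W_s)+W_t$. The map $(s,z)\mapsto\phi_{s,t}(z)$ is $C^1$, and
$$
\partial_s\phi_{s,t}(z)=-\nabla\phi_{s,t}(z)\,b(s,z+W_s).
$$
The path $Y-W$ is absolutely continuous, with derivative $\tilde b(s,Y_s)$. By the chain rule,
$$
\frac d{ds}\phi_{s,t}(Y_s-W_s)=(\nabla X_{s,t})(Y_s)\,\g(s,Y_s)\quad\text{for a.e.\,}s,
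$$
where $\g:=\tilde b-b\in\mathbf F_{4\delta}$. Integrating over $[0,t]$, we obtain \eqref{AG}.

The field $\nabla X_{s,t}(\cdot)$ depends only on the increments of $W$ after time $s$, while $Y_s$ is $\mathcal F_s$-measurable. We take expectations in \eqref{AG}, conditioning on $\mathcal F_s$ under the integral. Then we apply Lemma \ref{lem} and \eqref{interp} with $p=2r$:
$$
\E|Y^i_t-X^i_{0,t}(x)|\leq\nu_Y(|\g|J)\leq C\|\g J^{q_0/2}\|_{2,Q}^{2/q_0}\leq C\|\g\|_{2,Q}^\theta\|\g J^r\|_{2,Q}^{1/r}.
$$
Proposition \ref{p2} bounds the last factor.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}
Now $b$ is as in the theorem. Let $b_m$ be a space-time mollification of $b\mathbf 1_{\{|b|\leq m\}}$, at a scale at most $1$ and so small that
$$
\sigma_m:=|b_m-b\mathbf 1_{\{|b|\leq m\}}|\quad\text{satisfies}\quad\|\sigma_m\|_{m,Q}\leq1/m.
$$
On $Q$, the functions $b$, $b_m$, $\sigma_m$ all vanish outside one compact set $K$. Hence $\sigma_m\to0$ in $L^p(Q)$ for every $p<\infty$, and $b_m\to b$ in $L^2(Q)$. By Jensen's inequality, $|b_m|^2$ is at most the mollification of $|b|^2$. Form-boundedness with $g_\delta=0$ is translation invariant, so $b_m\in\mathbf F_\delta$ and $b_m$ satisfies ($A$).

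Let $X^m$ solve \eqref{sde} with drift $b_m$. By Proposition \ref{p1}, for each $q\in]d,\delta^{-1/2}[$ the measures $\nu_{X^m}$ are $q$-admissible, uniformly in $m$.

\medskip

\textbf{Existence.} By Proposition \ref{p3},
$$
\sup_{t\leq T}\E|X^k_t-X^m_t|\leq C\|b_k-b_m\|_{2,Q}^\theta.
$$
So $X^m$ converges in $L^1([0,T]\times\Omega)$ to a process $Z$ that is progressively measurable for the completed filtration of $W$. For $f\in C_c^\infty$ we have $\nu_{X^m}(f)\to\nu_Z(f)$, so $\nu_Z$ is $q$-admissible for the same values of $q$. Lemma \ref{lem} with $h=1$ gives, for any $k$,
\begin{multline*}
\E\int_0^T|b_m(s,X^m_s)-b(s,Z_s)|ds\\
\leq C\|b_m-b_k\|_{2,Q}^{2/q_0}+\E\int_0^T|b_k(s,X^m_s)-b_k(s,Z_s)|ds+C\|b_k-b\|_{2,Q}^{2/q_0}.
\end{multline*}
Letting $m\to\infty$ and then $k\to\infty$, we see that the left-hand side tends to $0$. Therefore
$$
X_t:=x+\int_0^tb(s,Z_s)ds+W_t\quad\text{satisfies}\quad\E\sup_{t\leq T}|X^m_t-X_t|\to0.
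$$
Thus $X=Z$ a.e.\,on $[0,T]\times\Omega$, and $X$ is a strong solution.

\medskip

\textbf{Assertions 1) and 2).} Since $\nu_X=\nu_Z$, Lemma \ref{lem} gives 1). Given $\mu>\frac{d+2}2$, choose $q$ so close to $d$ that $\mu_q\leq\mu$. This is possible because $\mu_q\to\frac{d+2}2$ as $q\downarrow d$. By H\"older's inequality and Lemma \ref{lem},
$$
\nu_X(|h|)\leq C\,\nu_X\big(|h|^{\mu/\mu_q}\big)^{\mu_q/\mu}\leq C\|h\|_{\mu,Q}.
$$

\medskip

\textbf{Assertions 3) and 4).} Let $Y$ be a solution as in 3) or 4).

1.~In both cases there is $q\in]d,\delta^{-1/2}[$ such that
\begin{equation}\label{class}
\nu_Y(|h|)\leq c\|h\|_{q,Q},\qquad\nu_Y(|bh|)\leq c\|b|h|^{q/2}\|_{2,Q}^{2/q}
\end{equation}
for all bounded Borel $h$ that vanish outside $K$.

Indeed, such an $h$ is the limit, a.e.\,for $\nu_Y$ and for Lebesgue measure, of uniformly bounded continuous functions supported in a fixed compact set. In case 3), Fatou's lemma and dominated convergence give \eqref{class}.

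In case 4), put $\ell:=\frac{d+2}2+\varepsilon$. By \eqref{eps}, for $\mu$ close to $\frac{d+2}2$ we have $\mu<\ell$ and can choose $q\in]d,\delta^{-1/2}[$ with $q\geq\frac{\mu(\ell-2)}{\ell-\mu}$. This means $\frac1q+(1-\frac2q)\frac1\ell\leq\frac1\mu$. The same approximation, followed by monotone convergence, extends \eqref{kr2} for $Y$ to all Borel functions. Now \eqref{class} follows from H\"older's inequality on $K$:
$$
\|h\|_{\mu,Q}\leq C\|h\|_{q,Q},\qquad\|bh\|_{\mu,Q}\leq C\|b\|_{\ell,Q}^{1-2/q}\|b|h|^{q/2}\|_{2,Q}^{2/q}.
$$

2.~We show that $\nu_Y=\nu_X$. Fix $p\in]q,\delta^{-1/2}[$ and $f\in C_c^\infty(\R^{d+1})$. Let $u_m$ be the function of Proposition \ref{p1} for the drift $b_m$. Then $w_m:=|\nabla u_m|^{p/2}$ satisfies $\sup_m[w_m]<\infty$. We have $\nu_Y(|b|)<\infty$ by \eqref{class}, so It\^o's formula for $u_m(s,Y_s)$ gives
$$
\nu_Y(f)=u_m(0,x)+\nu_Y\big((b-b_m)\cdot\nabla u_m\big).
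$$
Here $u_m(0,x)=\nu_{X^m}(f)\to\nu_X(f)$. Since $|b-b_m|\leq|b|\mathbf 1_{\{|b|>m\}}+\sigma_m$, inequalities \eqref{class} and \eqref{interp} bound the absolute value of the last term by
$$
c\,\|b\mathbf 1_{\{|b|>m\}}\|_{2,Q}^{\frac2q-\frac2p}\|bw_m\|_{2,Q}^{2/p}+c\,\|\sigma_m\|_{\frac{pq}{p-q},Q}\|w_m\|_{2,Q}^{2/p}.
$$
This tends to $0$, because $\|bw_m\|_{2,Q}+\|w_m\|_{2,Q}\leq C[w_m]$. Hence $\nu_Y(f)=\nu_X(f)$.

3.~In particular, $\nu_Y$ is $q_0$-admissible. Proposition \ref{p3}, with smooth drift $b_m$ and $\tilde b=b$, gives
$$
\E|Y_t-X^m_t|\leq C\|b-b_m\|_{2,Q}^\theta\to0.
$$
So $Y_t=X_t$ a.s.\,for each $t$, and by continuity $Y$ and $X$ are indistinguishable. \hfill\qed

\end{document}
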